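\documentclass[12pt]{amsart}
\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.1in]{geometry}
\usepackage{enumitem}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}

\newcommand{\coh}{\mathrm{H}}
\newcommand{\HH}{\mathbb{H}}
\newcommand{\sH}{\mathsf{H}}
\newcommand{\R}{\mathrm{R}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\Ql}{\mathbb{Q}_{\ell}}
\newcommand{\OO}{\mathcal{O}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cT}{\mathcal{T}}
\newcommand{\cX}{\mathcal{X}}
\newcommand{\cY}{\mathcal{Y}}
\newcommand{\cZ}{\mathcal{Z}}
\newcommand{\sV}{\mathsf{V}}
\newcommand{\sF}{\mathsf{F}}
\newcommand{\Kb}{\overline{K}}
\newcommand{\tX}{\widetilde{X}_k}
\newcommand{\tor}{\mathrm{tor}}
\newcommand{\red}{\mathrm{red}}
\DeclareMathOperator{\Gal}{Gal}
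\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\Proj}{Proj}
\DeclareMathOperator{\Pic}{Pic}
\DeclareMathOperator{\Cl}{Cl}
\DeclareMathOperator{\rk}{rk}
\DeclareMathOperator{\len}{length}
\DeclareMathOperator{\coker}{coker}
\DeclareMathOperator{\Weyl}{Weyl}

\theoremstyle{plain}
\newtheorem{Thm}{Theorem}[section]
\newtheorem{Lemma}[Thm]{Lemma}
\newtheorem{Prop}[Thm]{Proposition}
\theoremstyle{definition}
\newtheorem{Def}[Thm]{Definition}
\newtheorem{Rem}[Thm]{Remark}
\newtheorem{ex}[Thm]{Example}
\numberwithin{equation}{section}
\setlist[enumerate]{label=\textup{(\roman*)}}

\title[Finite monodromy of rational surface singularities]{Finite monodromy for all rational surface singularities in mixed characteristic}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{Primary 14D05, 14J17; Secondary 14F20, 14F30, 14G20}
\keywords{monodromy, rational singularities, mixed characteristic, Witt vector cohomology, good reduction}

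\begin{document}

\begin{abstract}
Consider a smooth proper surface over a complete discretely valued field of mixed characteristic $(0,p)$ with algebraically closed residue field. We prove that if the surface has a proper model whose special fiber has rational singularities, then inertia acts on its $\ell$-adic cohomology through a finite group. There is no condition on $p$ or on the component of the deformation space in which the model lies. This answers a question of Kountouridis. The action comes from one rational representation, independent of $\ell$, whose splitting field is the smallest extension over which the $p$-adic $\coh^2$ is crystalline. More generally, for any normal special fiber, the rank of the monodromy operator on $\coh^2$ is at most twice the sum of the geometric genera of the singularities, and this bound is sharp. We also show that, among rational singularities, the local structure of a projective model forces potential good reduction exactly when it lies in the Artin components. The proof rests on a dimension count for the Witt vector cohomology of the total space.
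\end{abstract}

\maketitle
\begingroup\small\tableofcontents\endgroup

\section{Introduction}

Fix a complete discrete valuation ring $\Lambda$ whose fraction field $K$ has characteristic zero and whose residue field $k$ is algebraically closed of characteristic $p>0$. For a smooth proper surface $X/K$ and $\ell\neq p$, the inertia group $I_K=\Gal(\Kb/K)$ acts quasi-unipotently on $\coh^2(X_{\Kb},\Ql)$. Its image is finite exactly when the monodromy operator $N$ vanishes. One would like to control this action by the singularities of the special fiber $X_k$ of a proper flat model $\cX/\Lambda$.

Kountouridis did this for rational double points, and more generally for rational singularities whose deformation lies in the \emph{Artin component}, that is, admits a simultaneous resolution after a finite base change \cite{Ar74}. For $p>5$ he showed that inertia acts through the Weyl group of the exceptional $(-2)$-curves, and that the kernel of the action cuts out the minimal field of good reduction \cite[Thms.\ 1.1, 1.3]{Kou}. Within the Artin component, small primes are covered by Shepherd-Barron's proof of the Burns--Rapoport conjecture in all characteristics \cite{SB}.

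A rational singularity can have many other smoothing components, and on these there is no simultaneous resolution. Whether the monodromy is still finite is left open in \cite[\S1.1 and end of \S6]{Kou}. Over $\mathbb{C}$ the answer is yes, by the formula $\mu_0+\mu_+=2p_g$ of Durfee and Steenbrink for the intersection form of a Milnor fiber (\cite{Du78}, \cite{St83}; see also \cite{KLS22}). The complex arguments use Hodge theory, or Elkik's theorem that rational singularities deform \cite{El78}. The latter depends on Grauert--Riemenschneider vanishing, which fails for threefolds in positive characteristic and is not available over $\Lambda$.

In this paper we answer the question for every $p$. We deduce the answer from a sharp inequality which holds for all normal singularities.

\subsection{Main results.}
A \emph{surface degeneration} will mean a proper flat $\Lambda$-scheme $\cX$ whose generic fiber $X$ is a smooth geometrically connected surface and whose special fiber $X_k$ is normal. Its \emph{germs} are the $\Lambda$-algebras $\widehat{\OO}_{\cX,x}$ at the singular points $x$ of $X_k$.

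\begin{Thm}\label{thm:main}
Let $\cX/\Lambda$ be a surface degeneration such that $X_k$ has rational singularities. There are a finite Galois extension $L/K$ and a faithful representation $V$ of $\Gal(L/K)$ on a finite-dimensional $\Q$-vector space with the following properties.
\begin{enumerate}
\item For every $\ell\neq p$, inertia acts trivially on $\coh^i(X_{\Kb},\Ql)$ for $i\neq2$, and there is an $I_K$-equivariant splitting
\[\coh^2(X_{\Kb},\Ql)\simeq \coh^2(X_k,\Ql)\oplus \bigl(V\otimes_{\Q}\Ql(-1)\bigr),\]
with trivial action on the first summand. In particular the monodromy is finite.
\item The representation $\coh^2(X_{\Kb},\Q_p)$ becomes crystalline over a finite extension of $K$ if and only if that extension contains $L$.
\item The field $L$ and the isomorphism class of $V$ depend only on the germs of $\cX$.
\end{enumerate}
\end{Thm}

Since $V$ is rational, $L/K$ is tame as soon as $p>\dim V+1$.

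For a point $x$ of a normal surface with resolution $\pi$, let $p_g(x)=\dim_k(\R^1\pi_*\OO)_x$ be its geometric genus. It vanishes exactly when $x$ is smooth or a rational singularity.

\begin{Thm}\label{thm:bound}
For any surface degeneration $\cX/\Lambda$ and any $\ell\neq p$, the monodromy operator on $\coh^2(X_{\Kb},\Ql)$ satisfies
\[\rk N\leq 2\sum_{x\in X_k}p_g(x).\]
The same bound holds for the monodromy operator on $D_{\mathrm{pst}}(\coh^2(X_{\Kb},\Q_p))$.
\end{Thm}

Equality occurs for every $p$ and every value of the right-hand side (Example \ref{ex:sharp}).

The remaining assertion of Kountouridis's theorem concerns good reduction. Here we show that the Artin component is exactly the right hypothesis. Good reduction is understood in the category of algebraic spaces.

\begin{Thm}\label{thm:good}
Let $\cX$, $L$ and $V$ be as in Theorem \ref{thm:main}. Let $\Phi$ be the lattice spanned by the exceptional curves of the minimal resolution of $X_k$, and $\Psi\subset\Phi$ the sublattice spanned by the $(-2)$-curves.
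\begin{enumerate}
\item If all germs of $\cX$ lie in their Artin components, then $V\simeq\Phi\otimes\Q$, with $\Gal(L/K)$ acting through the Weyl group of $\Psi$, and $L$ is the smallest extension over which $X$ has good reduction.
\item If $\cX$ is projective and some germ lies outside its Artin component, then there is a projective surface degeneration with the same germs, each possibly repeated, whose generic fiber has good reduction over no finite extension of $K$.
\end{enumerate}
\end{Thm}

\begin{Rem}
Part (i) of Theorem \ref{thm:good} is not new. It is proved in \cite{Kou} for good $p$, and can be deduced from \cite{SB} in general. We include a short direct proof for completeness. Independence of $\ell$ for traces of inertia is also known in wide generality (\cite{Oc99}, \cite{Sa03}, \cite{Vi04}), and we borrow Ochiai's method for it.

Outside the Artin component, inertia need not act through the Weyl group of $\Psi$ (Example \ref{ex:33}). We do not prove that it always acts through some larger natural reflection group, nor that $V$ is spanned by local divisor classes.
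\end{Rem}

\subsection{Proof outline.}
We take a semistable Galois alteration $\cY\to\cX$. The rank of $N$ is bounded in terms of the cohomology of weights $0$ and $1$, and these weights are detected by $\coh^2(Y_k,W\OO)$. We therefore have to bound the Galois-invariant part of this group which does not come from $X_k$.

That part lifts to a local Witt vector cohomology group $A$ of the \emph{total spaces}. We compare $A$ with the analogous group $A'$ for the ideal $\varpi\OO$ of the special fiber. Multiplication by $[\varpi]$ gives a map $A\to A'$ which is injective modulo Verschiebung and has $p$-power torsion image. The inclusion of the ideal gives a map $A'\to A$ whose kernel is controlled by the special fiber. Counting dimensions, we find that the torsion-free quotient of $A$ is no larger than the torsion in the groups $\coh^2_x(X_k,W\OO)$. A calculation with the Cartier operator shows that this torsion vanishes at a rational singularity.

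The shape of the argument is modeled on Elkik's \cite{El78}, and the dimension count is in the spirit of Crew's formula \cite{Cr85}. Witt vector cohomology is used to detect small slopes of singular varieties and special fibers in \cite{BBE07} and \cite{BER12}. For varieties over perfect fields, Baudin \cite{Bau} has proved a Witt vector substitute for Grauert--Riemenschneider vanishing. We do not use the results of these three papers.

\subsection*{Organization of the paper.}
Section \ref{sec:witt} sets up the dimension count and treats surface singularities over $k$. Section \ref{sec:alt} contains the main inequality over $\Lambda$. Section \ref{sec:mon} proves Theorems \ref{thm:bound} and \ref{thm:main}, and Section \ref{sec:good} proves Theorem \ref{thm:good}.

\subsection*{Notations.}
\begin{itemize}
\item $\varpi$ is a uniformizer of $\Lambda$, and $\sigma$ is the Frobenius of $W(k)$.
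\item $W$ denotes $p$-typical Witt vectors, with Frobenius $\sF$, Verschiebung $\sV$ and Teichm\"uller lift $[\,\cdot\,]$. Their cohomology is taken in the Zariski topology.
\item $M_{\tor}$ is the $p$-power torsion of a module $M$, $\overline{M}=M/M_{\tor}$, and $M_{\Q}=M[1/p]$.
\item For a strict normal crossing $k$-scheme $T$, we write $T^{(a)}$ for the disjoint union of the $(a+1)$-fold intersections of its components.
\end{itemize}
A surface degeneration is Cohen--Macaulay, normal, and smooth over $\Lambda$ away from finitely many closed points. It remains a surface degeneration, with the same special fiber, after any finite extension of $\Lambda$.

\section{Witt vector cohomology of surface singularities}\label{sec:witt}

We first attach a dimension to the modules which arise as Witt vector cohomology. We then determine the torsion in the local cohomology of a normal surface (Proposition \ref{prop:surface}).

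\subsection{Small modules.}
Let $\cD=W(k)_\sigma[\![\sV]\!]$ be the twisted power series ring with $a\sV=\sV\sigma(a)$. It is a noetherian local ring, and $\sV\cD=\cD\sV$. Lengths are taken over $W(k)$.

\begin{Def}
A left $\cD$-module $M$ is \emph{small} if it is finitely generated and $M/\sV M$ has finite length. In that case we put
\[d(M)=\len(M/\sV M)-\len(\ker \sV|_M),\qquad \delta(M)=d(\overline{M}).\]
\end{Def}

If $M$ is the Cartier module of a smooth formal group over $k$, then $d(M)$ is the dimension of the group and $\delta(M)$ is the dimension of its $p$-divisible quotient.

\begin{Lemma}\label{lem:small}
Let $M$ be small.
\begin{enumerate}
\item Subquotients of $M$ are small. The function $d$ is finite, nonnegative and additive in short exact sequences. It vanishes exactly on modules of finite length.
\item $\overline{M}$ is finite free over $W(k)$, and $\sV$ is injective on $\overline M$ and nilpotent on $\overline M/p\overline M$.
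\end{enumerate}
\end{Lemma}

\begin{proof}
For a submodule $M'\subset M$, the submodules $\{m:\sV^nm\in M'\}$ stabilize, say from $n=c$ on. Then $M'\cap\sV^{c+1}M\subset\sV M'$, so $M'$ is small. Quotients are clearly small. In particular the $\sV$-power torsion of $M$ has finite length. Additivity follows from the snake lemma. To finish (i) we may therefore assume that $\sV$ is injective, and apply Nakayama's lemma.

By additivity $d(\overline M/p\overline M)=0$, so $\overline M/p\overline M$ has finite length and $\sV$ is nilpotent on it. The submodule $\bigcap_np^n\overline M$ is $p$-divisible, hence zero by Nakayama's lemma. Thus $\overline M$ is finite free over $W(k)$. The kernel of $\sV$ on it has finite length, so it is zero.
\end{proof}

We thus have
\begin{equation}\label{eq:d}
d(M)=d(M_{\tor})+\delta(M),\qquad \delta(M)=v_p(\det \sV\mid M_{\Q}).
\end{equation}
The second formula defines $\delta$ on all $\sV$-stable subquotients of $M_{\Q}$. On these it is additive, and positive except on the zero space.

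\subsection{Relative cohomology with supports.}
Let $\cF$ stand for one of the sheaves of (possibly non-unital) rings $\OO$, $\varpi\OO$, $\OO/\varpi$ on separated $\Lambda$-schemes of finite type. Then $W\cF$ is a sheaf of $W(\Lambda)$-modules satisfying $a\sV=\sV\sF(a)$. The canonical map $W(k)\to W(W(k))\to W(\Lambda)$ commutes with Frobenius, so $W\cF$ is a sheaf of $\cD$-modules. There are exact sequences
\begin{gather}
0\to W\cF\xrightarrow{\sV^n}W\cF\to W_n\cF\to0,\label{eq:V}\\
0\to W(\varpi\OO)\to W\OO\to W(\OO/\varpi)\to0.\label{eq:ideal}
\end{gather}
The sheaf $W_n\cF$ is an iterated extension of $n$ copies of $\cF$. It has no higher cohomology on affine opens, where the transition maps are surjective. Hence $W\cF=\R\varprojlim W_n\cF$.

For a morphism $f\colon T'\to T$ and a closed subset $S\subset T$, let $\HH^i_S(f,W\cF)$ be the $i$-th cohomology of the cone of
\[\R\Gamma_S(T,W\cF)\longrightarrow \R\Gamma_{f^{-1}S}(T',W\cF).\]
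Define $\HH^i_S(f,W_n\cF)$ and $\HH^i_S(f,\cF)$ in the same way, and omit $S$ when $S=T$. We use Godement resolutions to make these cones functorial.

\begin{Lemma}\label{lem:formal}
With this notation the following hold.
\begin{enumerate}
\item Suppose $\HH^i_S(f,\cF)=0$ for $i<j$. Then $\HH^i_S(f,W\cF)=0$ for $i<j$, and $M=\HH^j_S(f,W\cF)$ equals $\varprojlim\HH^j_S(f,W_n\cF)$. Moreover $\sV$ is injective on $M$ and $M/\sV M\hookrightarrow\HH^j_S(f,\cF)$. If the last group has finite length, $M$ is small.
\item If the $\HH^i_S(f,\cF)$ all have finite length and vanish for $i>j$, then $\HH^i_S(f,W\cF)=0$ for $i>j$.
\item If $\cF\to\R f_*\cF$ is an isomorphism outside $S$, then $\HH^i_S(f,W\cF)=\HH^i(f,W\cF)$.
\end{enumerate}
Parts \textup{(i)} and \textup{(ii)} also hold for ordinary cohomology with supports.
\end{Lemma}

\begin{proof}
Pass from $\cF$ to $W_n\cF$ by induction on $n$, and then to $W\cF$ by the Milnor exact sequence. In (ii), the $\varprojlim^1$ of a system of modules of finite length vanishes. In (i), sequence \eqref{eq:V} shows that $\sV$ is injective and that $\sV^nM$ is the kernel of $M\to\HH^j_S(f,W_n\cF)$. So $M$ is $\sV$-adically complete, and lifts of generators of $M/\sV M$ generate it.
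\end{proof}

In the same way, $\coh^i(T,W\OO)$ is small for every proper $k$-scheme $T$. We will use two standard facts about these groups.
\begin{itemize}
\item If $T$ is reduced, $\coh^1(T,W\OO)$ is the Cartier module of the formal group of $\Pic^0(T)_{\red}$ (see \cite[Ch.\ II]{AM77}).
\item If $T$ is smooth, $\coh^1(T,W\OO)$ is torsion-free, and $\coh^i(T,W\OO)_{\Q}$ is the part of slope $<1$ in crystalline cohomology \cite[II.2.19, II.3.5]{Il79}.
\end{itemize}

\subsection{Torsion in local cohomology.}
Let $x$ be a closed point of the normal surface $X_k$, possibly a smooth one. Choose a resolution $\pi\colon\tX\to X_k$ for which $E=\pi^{-1}(x)$ is a curve, and put
\[P_x=\HH^1_{\{x\}}(\pi,W\OO).\]
The only nonzero group $\HH^i_{\{x\}}(\pi,\OO)$ is $(\R^1\pi_*\OO)_x$, in degree $1$. By Lemma \ref{lem:formal} and \eqref{eq:V}, $P_x$ is small, $\sV$ is injective on it, and $P_x/\sV P_x=(\R^1\pi_*\OO)_x$. Hence
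\begin{equation}\label{eq:pg}
d(P_{x,\tor})+\delta(P_x)=p_g(x),
\end{equation}
and $P_x=0$ if $p_g(x)=0$.

\begin{Prop}\label{prop:surface}
The $p$-power torsion of $\coh^2_x(X_k,W\OO)$ is $P_{x,\tor}$. In particular this group is torsion-free if $x$ is a rational singularity.
\end{Prop}

For a rational singularity this says that Frobenius is injective on $\coh^2_x(X_k,W\OO)$, although it need not be injective on $\coh^2_x(X_k,\OO)$. The iterated Cartier operator is used in a similar way in \cite{KTTWYY} to show that klt surface singularities are quasi-$F$-split.

\begin{proof}
By Grauert--Riemenschneider vanishing for surfaces \cite[Thms.\ 2.3, 2.4]{Li78} we have $\coh^i_E(\tX,\OO)=0$ for $i\le1$. The same then holds for $W_n\OO$ and $W\OO$, and we get an exact sequence
\[0\to P_x\to\coh^2_x(X_k,W\OO)\to\coh^2_E(\tX,W\OO).\]
It suffices to show that the last group is torsion-free. By Lemma \ref{lem:formal} it equals $\varprojlim\coh^2_E(\tX,W_n\OO)$, and $\sV$ is injective on it. As $p=\sV\sF$, we must show that $\sF$ is injective.

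On $\tX$ there are exact sequences
\[0\to W_n\OO\xrightarrow{\sF}W_n\OO\xrightarrow{s_n}B_n\Omega^1\to0,\qquad s_n(a_0,\dots,a_{n-1})=\sum_i a_i^{p^{n-1-i}-1}da_i.\]
Truncation of Witt vectors corresponds to the Cartier operator $C\colon B_{n+1}\Omega^1\to B_n\Omega^1$. Sections of $B_n\Omega^1$ are closed forms killed by $C^n$, and $\Omega^1/B_n\Omega^1$ is locally free over $\OO^{p^n}$ (see \cite[0.2.2, I.3.11]{Il79}). Therefore
\[\ker\sF=\varprojlim_C\coh^1_E(B_n\Omega^1),\qquad \coh^1_E(B_n\Omega^1)\subset\coh^1_E(\Omega^1)=\coh^0(\tX,j_*j^*\Omega^1/\Omega^1),\]
where $j$ is the inclusion of $\tX\setminus E$. The space $\coh^1_E(\Omega^1)$ is dual to $(\R^1\pi_*(T_{\tX}\otimes\omega_{\tX}))_x$, so it is finite-dimensional. Its elements are thus polar parts of bounded order along $E$.

Let $(\eta_n)$ lie in the inverse limit. A polar part vanishes if it does so at the generic points of $E$. Fix such a point, with valuation ring $O$, valuation $v$, uniformizer $t$ and residue field $\kappa$. Choose a unit $u\in O$ with $\bar u\notin\kappa^p$. Every rational function has a unique expansion $a=\sum_{0\le i,h<p}a_{ih}^pt^iu^h$, and $v(a)=\min(pv(a_{ih})+i)$. For a closed rational form,
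\[C\Bigl(a\frac{dt}{t}+b\frac{du}{u}\Bigr)=a_{00}\frac{dt}{t}+b_{00}\frac{du}{u},\qquad v(a_{00})\geq \frac{v(a)}p,\quad v(b_{00})\geq \frac{v(b)}p.\]
Represent each $\eta_n$ by a rational section of $B_n\Omega^1$. The coefficients of all these forms have valuation at least $-c$, for a constant $c$. Since $\eta_n\equiv C^m\eta_{n+m}$ modulo regular forms, taking $p^m>c$ shows that the coefficients $a,b$ of $\eta_n$ lie in $O$.

For a closed form with $a,b\in O$ we have $u\partial_ua=t\partial_tb$. So $\bar a\in\kappa^p$, which means $\bar a=\bar a_{00}^{\,p}$. Applying this to $\eta_n,C\eta_n,\dots,C^{n-1}\eta_n$ and using $C^n\eta_n=0$, we obtain $\bar a=0$. Thus $\eta_n$ is regular at the chosen point, and its polar part is zero.
\end{proof}

\section{Witt vector cohomology of alterations}\label{sec:alt}

The goal of this section is Theorem \ref{thm:witt}, which compares the special fiber of an arbitrary surface degeneration $\cX$ with that of a semistable alteration.

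\subsection{Galois alterations.}\label{sec:setup}
We use de Jong's equivariant alteration theorem \cite{dJ97}, as refined by Gabber and Vidal \cite[Prop.\ 4.4.1]{Vi04}. It provides:
\begin{itemize}
\item a finite Galois extension $K'/K$, with ring of integers $\Lambda'$ and group $\Delta$;
\item a finite group $\widetilde G$ with a surjection to $\Delta$, whose kernel we call $G$;
\item an integral, projective, strictly semistable $\Lambda'$-scheme $\cY$ with a compatible action of $\widetilde G$;
\item a $\widetilde G$-invariant alteration $\cY\to\cX$ over $\Lambda$ such that $\cY/\widetilde G\to\cX$ is birational.
\end{itemize}
No inseparability occurs, since $K$ has characteristic zero. Put $\cZ=\cY/G$. We obtain morphisms
\[f\colon\cY\xrightarrow{\ q\ }\cZ\xrightarrow{\ g\ }\cX_{\Lambda'}\]
with $q$ finite, $\cZ$ normal, and $g$ proper and birational. In the rest of this section only $G$ is needed, so we rename $\Lambda'$ as $\Lambda$ and $\cX_{\Lambda'}$ as $\cX$.

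The fiber $Y_k$ is reduced and connected. Let $\Gamma$ be its dual complex. The Mayer--Vietoris resolution of $\OO_{Y_k}$ gives, by d\'evissage, a resolution of $W\OO_{Y_k}$ and a spectral sequence
\begin{equation}\label{eq:MV}
{}'E_1^{a,b}=\coh^b(Y_k^{(a)},W\OO)\Longrightarrow\coh^{a+b}(Y_k,W\OO).
\end{equation}

\subsection{The local inequality.}
Fix a finite set $S$ of closed points of $\cX$, and a resolution $\pi\colon\tX\to X_k$ whose fibers over $S$ are curves.

\begin{Lemma}\label{lem:coherent}
We have $\HH^i_S(f,\OO)=0$ for $i\leq1$, and $\HH^2_S(f,\OO)$ has finite length.
\end{Lemma}

\begin{proof}
Since $\cX$ is Cohen--Macaulay of dimension $3$, we have $\coh^i_S(\cX,\OO)=0$ for $i\leq2$. Clearly $\coh^0_{f^{-1}S}(\cY,\OO)=0$. Also $\coh^0_{f^{-1}S}(Y_k,\OO)=0$, because $\coh^0(Y_k,\OO)=k$ and $f^{-1}S\neq Y_k$. So $\varpi$ is injective on the $\varpi$-power torsion module $\coh^1_{f^{-1}S}(\cY,\OO)$, which therefore vanishes. This proves the first claim.

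For the second, there is an exact sequence
\[0\to\coh^2_{f^{-1}S}(\cY,\OO)\to\HH^2_S(f,\OO)\to\coh^3_S(\cX,\OO)\to\coh^3_{f^{-1}S}(\cY,\OO).\]
By Grothendieck duality and local duality, it suffices to show that the coherent sheaves $\R^1f_*\omega_{\cY}$ and $\coker(f_*\omega_{\cY}\to\omega_{\cX})$ vanish at every nonclosed point $y\in\cX$. The ring $\OO_{\cX,y}$ is regular of dimension at most $2$. The first sheaf vanishes at $y$ by \cite[Thm.\ 2.3]{Li78}, applied to the Stein factorization of $f$ over $\OO_{\cX,y}$. The second vanishes at $y$ because $\OO\to\R f_*\OO$ splits for a proper surjection onto a regular affine scheme \cite[Thm.\ 1.2]{Bh18}.
\end{proof}

By flatness, multiplication by $\varpi$ identifies $\OO$ with $\varpi\OO$ on both $\cX$ and $\cY$. Lemmas \ref{lem:formal} and \ref{lem:coherent} therefore show that
\[A=\HH^2_S(f,W\OO)\quad\text{and}\quad A'=\HH^2_S(f,W(\varpi\OO))\]
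are small modules on which $\sV$ is injective. They also show that $\HH^1_S(f,W\OO)=0$. So \eqref{eq:ideal} gives an exact sequence of $\cD$-modules
\begin{equation}\label{eq:BAA}
0\to B\to A'\to A,\qquad B=\HH^1_S(f,W(\OO/\varpi)).
\end{equation}

\begin{Lemma}\label{lem:B}
$B_{\tor}$ embeds in $\bigoplus_{x\in S}P_{x,\tor}$.
\end{Lemma}

\begin{proof}
As $X_k$ has depth $2$ at closed points, there is an exact sequence
\[0\to\coh^1_{f^{-1}S}(Y_k,W\OO)\to B\to\coh^2_S(X_k,W\OO).\]
By Proposition \ref{prop:surface}, it is enough to show that the first term is torsion-free. Let $Q=\coh^0(Y_k\setminus f^{-1}S,\OO)$, a nonzero reduced $k$-algebra. We have an exact sequence
\[0\to W(Q)/W(k)\to\coh^1_{f^{-1}S}(Y_k,W\OO)\to\coh^1(Y_k,W\OO).\]
If $w\in W(Q)$ and $pw=(0,w_0^p,w_1^p,\dots)$ lies in $W(k)$, then all $w_i$ lie in $k$, since $k$ is perfect and $Q$ is reduced. So the left term is torsion-free. The right term is torsion-free by \eqref{eq:MV}, because $\coh^1(\Gamma,W(k))$ and $\coh^1(Y_k^{(0)},W\OO)$ are.
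\end{proof}

\begin{Prop}\label{prop:key}
We have $\delta(A)\leq\sum_{x\in S}d(P_{x,\tor})$.
\end{Prop}

\begin{proof}
Multiplication by $[\varpi]$ maps $W\OO$ into $W(\varpi\OO)$, and it maps $W(\varpi\OO)$ into itself. It induces $W(k)$-linear maps $m\colon A\to A'$ and $\tau\colon A'\to A'$. The identity $[\varpi]\sV=\sV[\varpi]^p$ gives
\begin{equation}\label{eq:comm}
\tau\sV=\sV\tau^p,\qquad m\sV=\sV\tau^{p-1}m.
\end{equation}

We first show that $\tau$ is zero on $\overline{A'}$. On $A'/\sV A'\subset\HH^2_S(f,\varpi\OO)$ it is multiplication by $\varpi$, hence nilpotent. By \eqref{eq:comm} it is nilpotent on every $A'/\sV^nA'$. By Lemma \ref{lem:small}(ii) there are thus $c,e\geq1$ with $\tau^c\overline{A'}\subset p\overline{A'}$ and $p^e\overline{A'}\subset\sV\overline{A'}$. For every $n$,
\[p^{ne}\tau\overline{A'}\subset\tau\sV^n\overline{A'}=\sV^n\tau^{p^n}\overline{A'}\subset p^{\lfloor p^n/c\rfloor}\overline{A'}.\]
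Since $\overline{A'}$ is finite free and $p^n/c-ne\to\infty$, we get $\tau\overline{A'}=0$.

The second relation in \eqref{eq:comm} now gives $m(\sV A)\subset A'_{\tor}$. A power of $p$ kills $A/\sV A$, so in fact $m(A)\subset A'_{\tor}$.

The same relation shows that $m$ induces a map $A/\sV A\to A'/\sV A'$. This map is injective, being a restriction of the isomorphism $\varpi\colon\HH^2_S(f,\OO)\to\HH^2_S(f,\varpi\OO)$. Its image lies in the image of $A'_{\tor}/\sV A'_{\tor}$. Since $\sV$ is injective on $A$ and $A'$, this and \eqref{eq:BAA} give
\[d(A)\leq d(A'_{\tor})\leq d(B_{\tor})+d(A_{\tor}).\]
By \eqref{eq:d} we get $\delta(A)\leq d(B_{\tor})$, and Lemma \ref{lem:B} finishes the proof.
\end{proof}

\subsection{The global inequality.}
Put
\[M=\coh^2(Y_k,W\OO)_{\Q}^G,\qquad M_0=\operatorname{im}\bigl(\coh^2(X_k,W\OO)_{\Q}\to M\bigr).\]
A normal modification of a two-dimensional regular local scheme has $\coh^1(\OO)=0$ \cite[Prop.\ 1.2]{Li69}. Hence $\OO_{\cX}\to\R g_*\OO_{\cZ}$ is an isomorphism at all nonclosed points. From now on $S$ is a finite set of closed points, containing the singular points of $X_k$, outside which this map is an isomorphism. We take $\pi$ to be an isomorphism outside $S$.

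\begin{Thm}\label{thm:witt}
We have $\delta(M/M_0)\leq\sum_{x\in S}d(P_{x,\tor})$. In particular $M=M_0$ if $X_k$ has rational singularities.
\end{Thm}

\begin{proof}
The groups $\HH^i(g,\OO)$ have finite length. They vanish for $i\geq3$, because the fibers of $g$ have dimension at most $2$. Lemma \ref{lem:formal} gives $\HH^3(g,W(\varpi\OO))=0$ and $\HH^2_S(g,W\OO)=\HH^2(g,W\OO)$. By \eqref{eq:ideal}, the top arrow in the commutative square
\[\begin{array}{ccc}
\HH^2_S(g,W\OO)&\longrightarrow&\HH^2(g,W(\OO/\varpi))\\
\big\downarrow&&\big\downarrow\\
A&\longrightarrow&\HH^2(f,W(\OO/\varpi))
\end{array}\]
is surjective. The groups on the right are the quotients of $\coh^2(Z_k,W\OO)$ and $\coh^2(Y_k,W\OO)$ by the image of $\coh^2(X_k,W\OO)$.

The group $G$ acts on Witt vectors coordinatewise and fixes $\varpi$. So $\sum_{\gamma\in G}\gamma$ maps $q_*W\OO_{\cY}$ to $W\OO_{\cZ}$, and $q_*W(\varpi\OO_{\cY})$ to $W(\varpi\OO_{\cZ})$. It induces a map $q_*W\OO_{Y_k}\to W\OO_{Z_k}$, whose composite with pullback to $Y_k$ is $\sum\gamma$. Consequently $\coh^2(Z_k,W\OO)_{\Q}\to M$ is surjective.

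After inverting $p$, the image of the right vertical arrow is therefore $M/M_0$. The square shows that $M/M_0$ is a subquotient of $A_{\Q}$, and we conclude by Proposition \ref{prop:key}.
\end{proof}

\section{The monodromy action}\label{sec:mon}

We now convert Theorem \ref{thm:witt} into statements about Galois representations. We return to the original ring $\Lambda$, and keep $K'$, $\Delta$, $\widetilde G$, $G$, $\cY$ and $\cZ$ as in Section \ref{sec:setup}.

\subsection{The weight spectral sequence.}
To treat all primes together, write $\sH^2_\ell(X)$ for $\coh^2(X_{\Kb},\Ql)$ if $\ell\neq p$, and for $D_{\mathrm{pst}}(\coh^2(X_{\Kb},\Q_p))$ if $\ell=p$. Use the same notation, in all degrees, for the generic fibers $Y$ and $Z$ over $K'$. For a smooth proper $k$-scheme $T$, let $\sH^i_\ell(T)$ be $\ell$-adic cohomology if $\ell\neq p$, and rational crystalline cohomology if $\ell=p$. We omit Tate twists, which affect neither $N$ nor the action of inertia on these spaces.

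There is a spectral sequence
\begin{equation}\label{eq:weight}
E_1^{-r,w+r}=\bigoplus_{j\geq\max(0,-r)}\sH_\ell^{w-r-2j}(Y_k^{(r+2j)})\Longrightarrow\sH^w_\ell(Y).
\end{equation}
For $\ell\ne p$ see \cite{RZ82} and \cite{Sa03}. For $\ell=p$ see \cite{Mo93} and \cite{Na05}, together with the semistable comparison theorem \cite{Ts99}. It defines an increasing filtration $\mathrm{Fil}_\bullet$ on $\sH^2_\ell(Y)$, with $\mathrm{gr}_i=E_\infty^{2-i,i}$ and $N(\mathrm{Fil}_i)\subset\mathrm{Fil}_{i-2}$.

By transport of structure, \eqref{eq:weight} is equivariant for $\widetilde G\times_\Delta I_K$. This group acts on the $E_1$-page through the action of $\widetilde G$ on the strata, with the signs coming from orderings of the components (compare \cite{Oc99}). In particular $I_K$ acts on $\sH^2_\ell(Y)^G=\sH^2_\ell(Z)$. The fibers of $Z_{\Kb}\to X_{\Kb}$ are points or trees of rational curves, and pullback from the smooth surface $X_{\Kb}$ is injective in all degrees. So there is an equivariant exact sequence
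\begin{equation}\label{eq:XZ}
0\to\sH^2_\ell(X)\to\sH^2_\ell(Y)^G\to\Pi_\ell\to0,
\end{equation}
where $\Pi_\ell$ is the permutation representation on the contracted curves.

Let $J$ be the cokernel, and $J_0$ the reduced identity component of the kernel, of the \v{C}ech differential
\[\Pic^0(Y_k^{(0)})_{\red}\longrightarrow\Pic^0(Y_k^{(1)}).\]
Both are abelian varieties. Put
\[\alpha=\dim\coh^2(\Gamma,\Q)^G,\qquad\beta=\dim J^G.\]
The term $E_2^{2,0}$ is the second cohomology of $\Gamma$, and $E_2^{1,1}$ is the rational Tate or Dieudonn\'e module of $J$. The terms $E_2^{-2,4}$ and $E_2^{-1,3}$ are dual to these. Hence
\begin{equation}\label{eq:dims}
\dim(E_2^{2,0})^G=\dim(E_2^{-2,4})^G=\alpha,\qquad\dim(E_2^{1,1})^G=\dim(E_2^{-1,3})^G=2\beta.
\end{equation}

\subsection{The rank of the monodromy operator.}

\begin{Prop}\label{prop:alphabeta}
We have $\alpha+\beta\leq\sum_xp_g(x)$.
\end{Prop}

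\begin{proof}
Let $M_1$ be the kernel of $M\to\coh^2(Y_k^{(0)},W\OO)_{\Q}$. We first compute $\delta(M_1)$ from \eqref{eq:MV}, with $p$ inverted. The terms ${}'E_2^{0,1}$ and ${}'E_2^{1,1}$ are the rational Cartier modules of $J_0$ and $J$, and ${}'E_2^{2,0}=\coh^2(\Gamma,W(k))_{\Q}$.

For $\ell\neq p$, the $\ell$-adic Mayer--Vietoris spectral sequence of $Y_k$ degenerates at $E_2$, by spreading out and weights. So $\Pic^0(Y_k)_{\red}\to J_0$ is surjective on rational Tate modules. It is therefore surjective, and so it is surjective on rational Cartier modules. This says that $d_2\colon{}'E_2^{0,1}\to{}'E_2^{2,0}$ is zero. Thus $M_1$ is an extension of $({}'E_2^{1,1})^G$ by $({}'E_2^{2,0})^G$. Now $\delta(W(k))=1$, and $\delta$ of the Cartier module of an abelian variety is its dimension. Hence $\delta(M_1)=\alpha+\beta$.

Next we bound $M_1\cap M_0$. Some component of $Y_k$ dominates $X_k$. After blowing up it becomes a smooth projective surface $T$ with a surjection $T\to\tX$. Pullback along this surjection is injective on rational crystalline cohomology, hence on $\coh^2(-,W\OO)_{\Q}$. So a class in $\coh^2(X_k,W\OO)_{\Q}$ which dies on $Y_k^{(0)}$ already dies on $\tX$. By Lemma \ref{lem:formal}(iii) the sequence
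\[\bigoplus_{x\in S}P_x\to\coh^2(X_k,W\OO)\to\coh^2(\tX,W\OO)\]
is exact. Hence $M_1\cap M_0$ is a subquotient of $\bigoplus_x(P_x)_{\Q}$. Theorem \ref{thm:witt} and \eqref{eq:pg} now give
\[\delta(M_1)\leq\delta(M_1\cap M_0)+\delta(M/M_0)\leq\sum_x\bigl(\delta(P_x)+d(P_{x,\tor})\bigr)=\sum_xp_g(x).\qedhere\]
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:bound}]
On $\sH^2_\ell(Y)^G$ we have $N(\mathrm{Fil}_3)\subset\mathrm{Fil}_1$. By \eqref{eq:dims}, the rank of $N$ on this space is at most
\[\dim\mathrm{gr}_4+\dim\mathrm{gr}_1+\dim\mathrm{gr}_0\leq2\alpha+2\beta.\]
The same bound holds on the subspace $\sH^2_\ell(X)$. Apply Proposition \ref{prop:alphabeta}.
\end{proof}

\begin{ex}\label{ex:sharp}
Fix $n$ points of $\mathbb{P}^3_k$. Let $X_k$ be a surface of large degree, smooth away from these points, whose tangent cone at each of them is the cone over a smooth cubic $E_x$. Let $\cX\subset\mathbb{P}^3_\Lambda$ be a lift with smooth generic fiber, and let $\ell\neq p$. Each singular point has $p_g(x)=1$.

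The points impose independent conditions on $|\omega_{X_k}|$, so $\coh^1(\tX,\OO)=0$. Hence the $2n$-dimensional space $\bigoplus_x\coh^1(E_x,\Ql)$ injects into $\coh^2(X_k,\Ql)$. The latter injects into $\coh^2(X_{\Kb},\Ql)$, because the vanishing cycles of these isolated hypersurface singularities lie in degree $2$. The resulting classes have weight one, so they lie in $\mathrm{Fil}_1\sH^2_\ell(Y)$. By the weight-monodromy theorem for surfaces (\cite[Satz 2.13]{RZ82}, \cite{Nak00}) they lie in the image of $N$. Since $\sH^2_\ell(X)$ is a direct summand of $\sH^2_\ell(Y)$ compatibly with $N$, we get $\rk N\geq2n$ on $\sH^2_\ell(X)$. So Theorem \ref{thm:bound} is an equality here.
\end{ex}

\subsection{Proof of the main theorem.}
Assume from now on that $X_k$ has rational singularities. Write $\R\psi$ for the nearby cycles of $\cX$.

\begin{Lemma}\label{lem:split}
For $\ell\neq p$ we have $\coh^i(X_{\Kb},\Ql)=\coh^i(X_k,\Ql)$ if $i\neq2$, and there is an $I_K$-equivariant decomposition
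\[\coh^2(X_{\Kb},\Ql)=\coh^2(X_k,\Ql)\oplus\bigoplus_x(\R^2\psi\,\Ql)_x.\]
\end{Lemma}

\begin{proof}
The exceptional curves over each singular point form a tree of rational curves with negative definite intersection matrix. So $X_k$ is a $\Ql$-homology manifold, and $\Ql[2]$ is its intersection complex. The complex $\cP=\R\psi\,\Ql[2]$ is perverse and self-dual up to twist \cite[\S4]{Il94}. The specialization map $\Ql[2]\to\cP$ and its dual $\cP\to\Ql[2]$ are isomorphisms on the smooth locus. Their composite is thus an automorphism of the simple object $\Ql[2]$.

It follows that $\cP=\Ql[2]\oplus\cP_0$, where $\cP_0$ is a perverse sheaf supported at the singular points. It is the largest such subobject of $\cP$, so it is stable under $I_K$. It is concentrated in degree $0$, and taking cohomology proves the lemma.
\end{proof}

\begin{Prop}\label{prop:rational}
For every prime $\ell$, including $p$, inertia acts on $\sH^2_\ell(X)$ through $\Delta$. Its character $\chi$ is independent of $\ell$, and is the character of a $\Q[\Delta]$-module.
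\end{Prop}

\begin{proof}
By Proposition \ref{prop:alphabeta} we have $\alpha=\beta=0$. No nonzero higher differential enters or leaves $E_2^{0,2}$, so \eqref{eq:dims} gives $\sH^2_\ell(Y)^G=(E_2^{0,2})^G$. In particular $I_K$ acts through $\Delta$. The term $E_2^{0,2}$ is the middle cohomology of
\[\sH^0_\ell(Y_k^{(1)})\to\sH^2_\ell(Y_k^{(0)})\oplus\sH^0_\ell(Y_k^{(2)})\to\sH^2_\ell(Y_k^{(1)}).\]
The first map is given by divisor classes and incidence numbers, and the second is its dual up to signs. Linear relations between divisor classes are the same in every one of our cohomology theories, namely the numerical ones. So the images of both maps come from $\Q[\widetilde G]$-modules independent of $\ell$. With \eqref{eq:XZ} we obtain $\chi=\chi_0+\chi_1$. Here $\chi_0$ is the character of $\Delta$ on $\sH^2_\ell(Y_k^{(0)})^G$, and $\chi_1$ is the character of a virtual $\Q[\Delta]$-module independent of $\ell$.

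The trace of an automorphism on $\sH^2_\ell(Y_k^{(0)})$ is an integer independent of $\ell$. This follows from the Lefschetz formula, because the traces in degrees $1$ and $3$ are computed on the Picard variety. Averaging over $G$, we see that $\chi$ is $\Q$-valued and independent of $\ell$.

We check that $\chi$ is realizable over every completion of $\Q$. Over $\Ql$ with $\ell\neq p$ this is clear. Cup product is a nondegenerate invariant symmetric form, so $\chi$ is realizable over $\mathbb{R}$ by the theorem of Frobenius and Schur \cite[\S13.2]{Se77}.

For $\Q_p$, decompose $D=\sH^2_p(Y_k^{(0)})^G$ by slopes as $D^{<1}\oplus D^{1}\oplus D^{>1}$. By \eqref{eq:MV}, $D^{<1}$ is a quotient of $M$, and $M=M_0$ by Theorem \ref{thm:witt}. Since $Y_k\to X_k$ is $\widetilde G$-invariant, $\Delta$ acts trivially on $D^{<1}$. By Poincar\'e duality it acts trivially on $D^{>1}$. The subspace of $D^1$ on which Frobenius acts as $p$ is a $\Delta$-stable $\Q_p$-form of $D^1$. Thus $\chi$ is the character of a virtual $\Q_p[\Delta]$-module. Being a true character, it is realizable over $\Q_p$ \cite[\S12.1]{Se77}.

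The multiplicity in $\chi$ of each absolutely irreducible character is therefore divisible by all of its local Schur indices. By the Albert--Brauer--Hasse--Noether theorem, it is divisible by the Schur index over $\Q$. As $\chi$ is $\Q$-valued, it is realizable over $\Q$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}]
The number $b=\dim\coh^2(X_k,\Ql)$ is $b_2(\tX)$ minus the number of exceptional curves, so it is independent of $\ell$. By Lemma \ref{lem:split}, the $\Q[\Delta]$-module with character $\chi$ has the form $\Q^b\oplus V$, with trivial action on $\Q^b$. Let $L$ be the fixed field of the kernel of $V$. Then (i) follows from Lemma \ref{lem:split} and Proposition \ref{prop:rational}.

A potentially semistable representation is crystalline over a finite extension $F/K$ if and only if $N=0$ on $D_{\mathrm{pst}}$ and $I_F$ acts trivially on it. Here $N=0$ by Theorem \ref{thm:bound}, and the kernel of the action of $I_K$ is $I_L$ by Proposition \ref{prop:rational}. This proves (ii).

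Finally, $V\otimes\Ql(-1)\simeq\bigoplus_x(\R^2\psi\,\Ql)_x$. By Artin approximation, two isomorphic germs have a common \'etale neighborhood over $\Lambda$, so they have isomorphic stalks of nearby cycles (see \cite[\S5.1]{Kou}). This proves (iii).
\end{proof}

\section{Good reduction and the Artin component}\label{sec:good}

In this section we prove Theorem \ref{thm:good}. By \cite{Ar74}, a germ lies in the Artin component if and only if, after a finite extension of $\Lambda$, it has a \emph{simultaneous resolution}. This means a proper modification which is smooth over the base, is an isomorphism on the generic fiber, and is the minimal resolution on the special fiber. Such local modifications glue to a smooth proper algebraic space, as in \cite[\S5.5 and \S6]{Kou}.

\subsection{Inside the Artin component.}

\begin{proof}[Proof of Theorem \ref{thm:good}\textup{(i)}]
Choose a finite Galois extension $K'/K$, with integers $\Lambda'$ and uniformizer $\varpi'$, over which $\cX$ has a simultaneous resolution. By smooth proper base change, every field of good reduction contains $L$. In particular $L\subset K'$.

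We treat one singular point $x$ at a time, and let $\Phi$ and $\Psi$ refer to the curves over $x$. Put $R=\OO^h_{\cX,x}\otimes_\Lambda\Lambda'$, and let $T\to\Spec R$ be the simultaneous resolution. It contracts no divisor, its fibers have dimension at most $1$, and $\coh^1(T,\OO)=0$. Hence
\[\Cl(R)=\Pic(T)=\Pic(T_k)=\Phi^\vee.\]
The first Chern class identifies $\Cl(R)\otimes\Ql$ equivariantly with $(\R^2\psi\,\Ql(1))_x$. Cup product on this summand of $\coh^2(X_{\Kb},\Ql(1))$ is the intersection form of $\Phi$. So every $\gamma\in\Gal(K'/K)$ acts on $\Phi^\vee$ by an isometry, and it fixes the canonical class $K_{T_k}$.

For $D\in\Cl(R)$, let $R(D)=\coh^0(T,\OO(D))$ be the corresponding reflexive module. Pull $R(D)/\varpi'$ back to $T_k$ and take its reflexive hull. The result is a line bundle of class $D-C_D$, where $C_D$ is an effective exceptional cycle. If $D$ is nef then $C_D=0$. Indeed $\OO_{T_k}(D)$ is then globally generated with $\coh^1=0$ \cite[Thm.\ 12.1]{Li69}, so that its sections lift to $T$.

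Now $\gamma$ acts trivially on $R/\varpi'$, so $R(\gamma D)/\varpi'\simeq R(D)/\varpi'$. For nef $D$ we conclude that $\gamma D-D=C_{\gamma D}$ is effective. It is orthogonal to $K_{T_k}$, so it is supported on $(-2)$-curves. Nef classes generate $\Phi^\vee$, and hence $(\gamma-1)\Phi^\vee\subset\Psi$. Thus $\gamma$ preserves $\Psi$ and acts trivially on $\Psi^\perp$ and on $\Psi^\vee/\Psi$.

An isometry of an $ADE$ root lattice is a Weyl group element times a diagram automorphism. A diagram automorphism which acts trivially on $\Psi^\vee/\Psi$ can only permute components of type $E_8$. But an $E_8$ configuration must be the whole exceptional curve over $x$. Otherwise another exceptional curve $E'$ meets it, and its highest root $\theta$, all of whose coefficients are at least $2$, gives $p_a(\theta+E')=\theta\cdot E'-1>0$. This contradicts Artin's criterion for rationality \cite{Ar66}. So $\gamma\in\Weyl(\Psi)$.

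It remains to descend $T$ to the ring of integers $\Lambda_L$ of $L$. The group $H=\Gal(K'/L)$ acts trivially on $\Cl(R)$. Take a divisor $D$ which is ample on $T$, and let $D_0$ be its norm to $R^H=\OO^h_{\cX,x}\otimes_\Lambda\Lambda_L$. The pullback of $D_0$ has class $|H|D$. Therefore $\Proj\bigoplus_nR^H(nD_0)$ becomes $T$ after the faithfully flat base change $\Lambda_L\to\Lambda'$. It is a simultaneous resolution over $\Lambda_L$, and gluing shows that $X$ has good reduction over $L$.
\end{proof}

\subsection{Outside the Artin component.}

\begin{proof}[Proof of Theorem \ref{thm:good}\textup{(ii)}]
Let $\cA$ be the square of an elliptic curve over $\Lambda$, and embed $\cX\times_\Lambda\cA$ in a projective space. Let $\cX^\sharp$ be its intersection with two quadrics whose reductions are general. By Bertini's theorem, $X_k^\sharp$ is an irreducible surface, smooth away from the preimages of the singular points $x\in X_k$, and the quadrics meet each $\{x\}\times\cA_k$ transversally. So $\cX^\sharp\to\cX$ is \'etale at all points above $x$, and such points exist. Thus $\cX^\sharp$ is a surface degeneration with the same germs as $\cX$, up to repetition.

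Containing a given subvariety of positive dimension imposes at least three conditions on a quadric. Hence the pairs of quadrics whose intersection with a given fiber of $X_k\times\cA_k\to\cA_k$ is infinite have codimension at least $3$. Since $\dim\cA_k=2$, the morphism $\cX^\sharp\to\cA$ is finite for a general pair.

Suppose that the generic fiber of $\cX^\sharp$ has a smooth proper model $\cT$ over a finite extension $\Lambda'$. By the N\'eron mapping property, applied \'etale locally on $\cT$, its map to the abelian surface extends to $\cT\to\cA$. As $\cT$ is normal and $\cX^\sharp\to\cA$ is finite, this lifts to a morphism $\cT\to\cX^\sharp_{\Lambda'}$ which is an isomorphism on generic fibers. The target is normal and $\cT_k$ is irreducible, so $\cT_k\to X^\sharp_k$ is a resolution.

This resolution is minimal. Indeed a contracted $(-1)$-curve would deform to the generic fiber, where it would have degree zero against an ample line bundle. So $\cT$ is a simultaneous resolution, and all germs of $\cX$ lie in their Artin components. This is a contradiction.
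\end{proof}

We end with an example in which $\Psi=0$ but the monodromy is nontrivial. The singularity is of class $T$. Over $\mathbb{C}$, the monodromy groups of the smoothing components of quotient singularities were determined by Behnke and Christophersen \cite{BC94}.

\begin{ex}\label{ex:33}
Let $p\neq2$. Give $x,y,z,w$ the weights $1,1,1,2$, and set
\[\cX=\{w^2xy-wz^4+h(x,y,z)=\varpi w^3\}\subset\mathbb{P}_\Lambda(1,1,1,2),\]
where $h$ is a sextic with general reduction. A singular point of $X_k$ other than $o=[0:0:0:1]$ must lie on the surface $2wxy=z^4$, and it imposes three conditions on $h$. So $o$ is the only singular point. By the equivariant Morse lemma, the germ of $\cX$ at $o$ is the quotient of $xy=z^4+\varpi$ by $(x,y,z)\mapsto(-x,-y,-z)$. Thus $X$ is smooth, and $X_k$ has a singularity of type $\frac18(1,3)$. Its minimal resolution has two exceptional curves, both of self-intersection $-3$.

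The $\coh^2$ of the Milnor fiber of $xy=z^4+\varpi$ is spanned by the classes $c_\rho$ of the four curves $\{x=0,\ z=\rho\}$, where $\rho^4=-\varpi$. Their only relation is $\sum c_\rho=0$. The invariants of the involution form the line spanned by $c_\rho+c_{-\rho}$. Hence $L=K(\sqrt\varpi)$, and $V$ is the sign character of $\Gal(L/K)$.
\end{ex}

\end{document}
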